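\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}

\newcommand{\inv}{^{-1}}
\newcommand{\isom}{\cong}
\newcommand{\dbC}{\mathbb{C}}
\newcommand{\dbN}{\mathbb{N}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}

\begin{document}

\title[Galois groups and their verbal quotients]
{Absolute Galois groups that are not determined by their verbal quotients}
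\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every prime number $p$ we construct $2^{\aleph_0}$ fields containing all roots of unity
whose absolute Galois groups are pairwise non-isomorphic pro-$p$ groups, but become
isomorphic as soon as any non-trivial group law is imposed on them.
Hence the maximal pro-$p$ Galois group of such a field is determined neither by its
cohomology ring, nor by the isomorphism types of all its $m$-step nilpotent and
$m$-step solvable quotients.
We obtain similar examples among the algebraic extensions of $\dbQ$.
\end{abstract}

\maketitle

\section{Introduction}
Galois groups can often be recovered from a small amount of information about them.
Let $p$ be a prime number, let $F$ be a field containing a root of unity of order $p$,
and let $G_F(p)$ be the maximal pro-$p$ quotient of its absolute Galois group $G_F$.
When $F$ is a local field, the classification of Demu\v skin groups \cite{Labute67} shows that
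$G_F(p)$ is determined by the ring $H^*(G_F,\dbZ/p)$ and the image of the cyclotomic character.
For $p=2$, the relation between $G_F(2)$ and the Witt ring of a general field was studied by
Ware \cite{Ware79}, and Jacob and Ware \cite{JacobWare89} described $G_F(2)$ recursively
when the Witt ring is of elementary type.
Pstr\k{a}gowski's recent proof of the Elementary Type Conjecture \cite{Pstragowski26} gives
such a description whenever $G_F(p)$ is finitely generated.
It implies that, if $F$ contains all $p$-power roots of unity and $G_F(p)$ is finitely generated,
then $G_F(p)$ is determined by the cohomology ring alone (see Remark \ref{sharpness}).

This leaves the following problem.

\medskip
\textsl{Let $F$ be any field containing all $p$-power roots of unity.
Is $G_F(p)$ determined by $H^*(G_F,\dbZ/p)$?
If not, is it determined by its $m$-step nilpotent or $m$-step solvable quotient for some $m$?}
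\medskip

The first question concerns the lowest level of the second, since the cohomology ring
is determined by a $2$-step nilpotent quotient of $G_F(p)$ \cite{CheboluEfratMinac12}.
The roots of unity have to be taken into account.
For instance, if $q$ is a prime with $q\equiv1\bmod{2p}$, then $\dbQ_q$ and $\dbC((s))((t))$ have
the same mod-$p$ cohomology ring, and only the second field has an abelian maximal
pro-$p$ Galois group.

In this paper we show that both questions have a negative answer, for every $p$.
By a \textbf{word} we mean an element $w$ of a discrete free group.
For a profinite group $G$ let $w(G)$ be the closed subgroup generated by the values of $w$ in $G$.
We call $G/w(G)$ a \textbf{verbal quotient} of $G$.
The maximal $m$-step nilpotent quotient, the maximal $m$-step solvable quotient,
and the maximal quotient of exponent dividing $m$ are all of this form.

Our main result (Theorem \ref{main theorem}) provides $2^{\aleph_0}$ algebraic extensions $F$ of
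$\bar\dbQ(s,t)$ such that:
\begin{enumerate}
\item[(i)]
the groups $G_F$ are pro-$p$ and pairwise non-isomorphic;
\item[(ii)]
for every word $w\neq1$, the groups $G_F/w(G_F)$ are all isomorphic.
\end{enumerate}
Thus a single family of fields works for all words at once.
These fields have isomorphic cohomology rings modulo every power of $p$, and for $p=2$ they have
isomorphic Witt rings (Corollary \ref{cohomology}).
We also obtain such a family among the algebraic extensions of $\dbQ$, with isomorphisms
that respect the cyclotomic characters.
By contrast, a number field is determined by the maximal $3$-step solvable quotient of its
absolute Galois group, as shown by Sa\"\i di and Tamagawa \cite{SaidiTamagawa22}.

The proof has two parts.
The first is an invariant of $G_F$ which the verbal quotients do not see.
It rests on the principle that decomposition groups of valuations can be recognized
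group-theoretically.
This principle goes back to Neukirch \cite{Neukirch69}, and holds in great generality for
subgroups of the form $\dbZ_p\rtimes\dbZ_p$ (see, e.g., \cite{EnglerKoenigsmann98}).
A sequence of such subgroups may converge to a procyclic group, because the inertia
elements tend to $1$ while the Frobenius elements do not.
The conjugacy classes of these limits form a topological space $\calL(G_F)$
(\S\ref{section on limits}).
We arrange that the part of this space which varies with $F$ becomes finite in every verbal quotient.

The second part is a realization theorem (Theorem \ref{realization}), which shows that the limits
of the Frobenius elements can be prescribed.
Its proof adapts Geyer's method \cite{Geyer78} of putting finitely many decomposition groups
in free position by means of extensions with symmetric Galois group.

The closest earlier results that we know of are the following.
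Koymans and Pagano \cite{KoymansPagano24} found non-isomorphic number fields whose absolute Galois
groups have isomorphic $2$-step nilpotent quotients.
Merkurjev and Scavia \cite{MerkurjevScavia25} proved that the mod-$p$ Galois cochain algebra need
not be formal, even for fields containing all roots of unity.
Free product decompositions of pro-$p$ Galois groups of algebraic extensions of $\dbQ$ were
studied by Efrat \cite{Efrat97}.

\section{Group-theoretic preliminaries}
\label{section on groups}
We fix a prime number $p$.
Subgroups of profinite groups are understood to be closed, and homomorphisms to be continuous.
A basis of a free pro-$p$ group always converges to $1$, and $*$ denotes the free pro-$p$ product.
We refer to \cite{RibesZalesskii10} for these notions and for profinite Sylow theory.

We will need the following form of the Kurosh subgroup theorem, due to Herfort and Ribes
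\cite{HerfortRibes87}.

\begin{thm}
\label{Kurosh}
Let $H$ be a finitely generated subgroup of a free pro-$p$ product $G_1*\cdots*G_n$.
Then $H$ is the free pro-$p$ product of a free pro-$p$ group and of finitely many subgroups
of the form $H\cap gG_ig\inv$.
\end{thm}

Fix $\nu\in1+2p\dbZ_p$, and consider the pro-$p$ group
\[
A=\bigl\langle\tau,\sigma\ \bigm|\ \sigma\tau\sigma\inv=\tau^\nu\bigr\rangle
\isom\dbZ_p\rtimes\dbZ_p.
\]
It is torsion-free and metabelian, and it is not procyclic.

\begin{defin}
\label{def of G(u)}
Let $\Phi$ be a free pro-$p$ group with a countable basis $X$, and let $u=(u_i)_{i\in I}$ be a
family of elements of $\Phi$, indexed by a countably infinite set $I$.
Let $\calF$ be the free pro-$p$ group whose basis consists of $X$ and of new letters
$x$ and $\tau_i,\varepsilon_i$, $i\in I$.
Put $\sigma_i=xu_i\varepsilon_i$.
We define $G(u)$ to be the quotient of $\calF$ by the relations
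\[
\sigma_i\tau_i\sigma_i\inv=\tau_i^\nu,\qquad i\in I.
\]
Let $\theta\colon G(u)\to\dbZ_p^\times$ be the homomorphism which maps $x$ to $\nu$ and all
other basis elements to $1$.
\end{defin}

Note that $\tau_i$ and $\varepsilon_i$ converge to $1$, whereas the family $u$ is arbitrary.

Let $\Psi=\Phi*\langle x\rangle$, which is a free pro-$p$ group.
For a finite subset $J$ of $I$ let
\[
\pi_J\colon G(u)\to G_J
\]
be the quotient obtained by killing $\tau_i$ and $\varepsilon_i$ for all $i\notin J$.
The relations with $i\notin J$ then become trivial.
For the finitely many $i\in J$ we may replace the generator $\varepsilon_i$ by $\sigma_i$.
Hence $G_J$ is the free pro-$p$ product of $\Psi$ and of one copy
$\langle\tau_i,\sigma_i\rangle$ of $A$ for each $i\in J$.

It follows that the subgroup $A_i=\langle\tau_i,\sigma_i\rangle$ of $G(u)$ is isomorphic to $A$.
We identify it with $A$ via $\tau_i\mapsto\tau$, $\sigma_i\mapsto\sigma$, and for $i\in J$ also
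with its image in $G_J$.
For $i\notin J$ one has
\begin{equation}
\label{outside J}
\pi_J(\tau_i)=1,\qquad \pi_J(\sigma_i)=xu_i.
\end{equation}
A homomorphism from $G(u)$ to a finite group kills almost all basis elements, and therefore
factors through some $\pi_J$.
Thus $G(u)=\varprojlim_JG_J$, and $G(u)$ has only countably many open subgroups.

\section{Limits of local subgroups}
\label{section on limits}
For a pro-$p$ group $G$ let $\calC(G)$ be the set of conjugacy classes $[H]$ of subgroups $H$ of $G$.
By compactness, $\calC(G)=\varprojlim_U\calC(G/U)$, where $U$ ranges over the open normal
subgroups of $G$.
This makes $\calC(G)$ a profinite space, which is metrizable when $G=G(u)$.

\begin{defin}
Let $\calA(G)\subseteq\calC(G)$ consist of the classes of the maximal members of the set of all
subgroups of $G$ which are isomorphic to $A$.
Let $\calL(G)$ be the set of all classes of procyclic subgroups which lie in the closure of
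$\calA(G)$, with the topology induced from $\calC(G)$.
\end{defin}

The homeomorphism type of $\calL(G)$ depends only on the isomorphism type of $G$.
We compute it for $G=G(u)$.

\begin{lem}
\label{local subgroups}
The set $\calA(G(u))$ consists of the classes $[A_i]$, $i\in I$.
\end{lem}
\begin{proof}
Let $G=G(u)$, and let $B\leq G$ be isomorphic to $A$.
Some finite quotient of $G$ contains a non-cyclic image of $B$.
Hence there is a finite set $J_0\subseteq I$ such that $\pi_{J_0}(B)$ is not procyclic.

Let $J\supseteq J_0$ be finite.
The group $H=\pi_J(B)$ is metabelian, is generated by two elements, and is not procyclic.
In particular, it is not free.
Decompose it as in Theorem \ref{Kurosh}.
All factors are torsion-free.
If two of them were non-trivial, then both would be procyclic, since the number of generators is
additive in free products, and $H$ would be free of rank $2$.
So there is only one non-trivial factor.
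As subgroups of $\Psi$ are free, $H$ lies in a conjugate of $A_i$ for some $i\in J$.
Moreover $i\in J_0$, since otherwise $\pi_{J_0}(B)$ would be procyclic, by (\ref{outside J}).

Consequently, the closed sets
\[
\{(i,g)\in J_0\times G\ |\ \pi_J(gBg\inv)\leq\pi_J(A_i)\}
\]
are non-empty.
They decrease as $J$ grows, so they have a common element $(i,g)$.
Then $gBg\inv\leq A_i$.

It remains to show that an inclusion $A_i\leq gA_jg\inv$ is always an equality.
Let $r\colon G\to A_i$ be the composition of $\pi_{\{i,j\}}$ with the projection onto the
free factor $A_i$.
It is the identity on $A_i$.
If $j\neq i$, then $r$ kills $gA_jg\inv$, which is impossible.
Hence $j=i$.
Now $r$ is injective on $gA_ig\inv$, and it maps the subgroup $A_i$ of $gA_ig\inv$ onto $A_i$.
Therefore $A_i=gA_ig\inv$.
\end{proof}

Let $Z(u)\subseteq\Phi$ be the set of \textbf{cluster points} of $u$, i.e., of the elements every
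neighborhood of which contains $u_i$ for infinitely many indices $i$.
It is compact.

\begin{prop}
\label{limit space}
The map $z\mapsto[\langle xz\rangle]$ is a homeomorphism from $Z(u)$ onto $\calL(G(u))$.
\end{prop}
\begin{proof}
Let $U$ be an open normal subgroup of $G(u)$.
Then $A_iU=\langle xu_i\rangle U$ for almost all $i$.
Hence, if $i_1,i_2,\ldots$ are distinct and $u_{i_n}\to z$, then
$[A_{i_n}]\to[\langle xz\rangle]$.
By Lemma \ref{local subgroups}, our map therefore takes its values in $\calL(G(u))$.

Conversely, an element of $\calL(G(u))$ is not one of the $[A_i]$, so it is the limit of a
sequence $[A_{i_n}]$ with distinct indices.
After passing to a subsequence, $u_{i_n}$ converges to some $z\in Z(u)$.
This proves the surjectivity.

Next suppose that $\langle xz\rangle$ and $\langle xz'\rangle$ are conjugate in $G(u)$,
where $z,z'\in\Phi$.
Compose $\pi_\emptyset\colon G(u)\to\Psi$ with the homomorphism $\Psi\to\Phi$ which is the identity
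on $\Phi$ and maps $x$ to $z\inv$.
The composition kills $xz$, and therefore also $xz'$.
Thus $z\inv z'=1$, which proves the injectivity.

Finally, the map is continuous, since the image of $\langle xz\rangle$ modulo $U$ depends only on $zU$.
Its source is compact and its target is Hausdorff, so it is a homeomorphism.
\end{proof}

\section{Realization}
\label{section on realization}
From now on we are in one of the following two cases:
\begin{enumerate}
\item[(I)]
$K=k(t)$, where $k=\bar\dbQ(s)$, and $\nu=1$;
\item[(II)]
$K=\dbQ$ and $\nu=1+2p$.
\end{enumerate}
By a \textbf{place} of $K$ we mean a $(t-a)$-adic valuation with $a\in k$ in case (I), and a
$q$-adic valuation with $q\neq p$ in case (II).
Let $\chi\colon G_K\to\dbZ_p^\times$ be the cyclotomic character.
It is trivial in case (I) and surjective in case (II).

Let $\calE$ be the set of all fields $L=L_0(\mu_{p^\infty})$, where $L_0/K$ is a finite Galois extension.
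Almost all places are unramified in such a field $L$, and $\chi$ factors through $\Gal(L/K)$.
We write $\res_L\colon G_K\to\Gal(L/K)$ for the restriction.

\begin{defin}
A homomorphism $\lambda\colon A\to G_K$ is \textbf{local at the place $v$} if there are a decomposition
group $D\leq G_K$ of $v$ containing $\lambda(A)$, and a homomorphism $r\colon D\to A$ such that
$r\circ\lambda$ is the identity.
\end{defin}

Every $G_K$-conjugate of such a homomorphism is again local at $v$.

\begin{lem}
\label{Frobenius}
Let $L\in\calE$ and $g\in\Gal(L/K)$.
Assume that $\langle g\rangle$ is a pro-$p$ group and that $\chi(g)=\nu$.
Then for infinitely many places $v$ there is a homomorphism $\lambda\colon A\to G_K$ which is local
at $v$ and satisfies
\[
\res_L(\lambda(\tau))=1,\qquad\res_L(\lambda(\sigma))=g.
\]
\end{lem}
\begin{proof}
\textbf{Case (I).}\
Here $L/K$ is finite.
Choose a primitive element whose minimal polynomial $f(t,T)$ lies in $k[t][T]$.
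The field $k$ is Hilbertian \cite[Ch.\ 13]{FriedJarden08}, so $f(a,T)$ is irreducible over $k$
for infinitely many $a\in k$.
For such an $a$, the $(t-a)$-adic valuation $v$ has a unique extension to $L$.
It is unramified, and its residue field $\ell$ is a Galois extension of $k$ of degree $[L:K]$.

A decomposition group $D$ of $v$ is isomorphic to $G_{k((t-a))}$.
Since $k$ has characteristic $0$ and contains all roots of unity, $D=D_0\times D_1$, where
$D_0\isom\hat\dbZ$ is the inertia group and $D_1\isom G_k$.
The map $\res_L$ is trivial on $D_0$, and it maps $D_1$ onto $\Gal(L/K)$ with kernel $G_\ell$.

Choose $c\in\bar\dbQ$ such that the $(s-c)$-adic valuation of $k$ is unramified in $\ell$.
The $p$-power roots of $s-c$ generate a $\dbZ_p$-extension of $k$ in which this valuation is totally ramified.
Hence the corresponding character $\eta\colon D_1\to\dbZ_p$ is surjective on $G_\ell$, and
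\[
(\res_L,\eta)\colon D_1\to\Gal(L/K)\times\dbZ_p
\]
is surjective.
Let $\sigma'$ be the $p$-component of a preimage of $(g,1)$.
It is again a preimage, because $(g,1)$ generates a pro-$p$ group.
Let $\tau'$ generate the $p$-Sylow subgroup of $D_0$.
As $A=\dbZ_p^2$, we may define $\lambda$ by $\tau\mapsto\tau'$, $\sigma\mapsto\sigma'$.
The projection $D_0\to\langle\tau'\rangle$ and the character $\eta$ together give a left inverse
$r\colon D\to A$.

\medskip

\textbf{Case (II).}\
Write $L=L_0(\mu_{p^\infty})$, and let $p^e$ be the order of $g|_{L_0}$.
By Chebotarev's theorem, there are infinitely many primes $q$ which are unramified in $L$ and
have a decomposition group $D$ whose Frobenius agrees with $g$ on $L_0(\mu_{p^{e+3}})$.
Then $q\equiv\nu\bmod{p^{e+3}}$.
The $p$-adic valuation of $\log\nu$ is at most $2$, so $\nu=q^\kappa$ with
$\kappa=\log\nu/\log q\in1+p^{e+1}\dbZ_p$.

Since $q\equiv1\bmod p$, the maximal pro-$p$ extension of $\dbQ_q$ contains the unramified
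$\dbZ_p$-extension and all $p$-power roots of $q$.
Hence the kernel of $D\to D(p)$ has order prime to $p$.
A $p$-Sylow subgroup $S$ of $D$ thus maps isomorphically onto $D(p)$, and so is a retract of $D$.
One has $S=\langle\tau'\rangle\rtimes\langle\phi\rangle\isom\dbZ_p\rtimes\dbZ_p$, where $\tau'$ lies in the
inertia group, $\phi$ lifts the $p$-component of the Frobenius, and $\phi\tau'\phi\inv=(\tau')^q$.

The restriction of the Frobenius to $L$ generates a pro-$p$ group, so it equals $\res_L(\phi)$.
Therefore $\phi^\kappa$ agrees with $g$ both on $L_0$ and on $\mu_{p^\infty}$.
The assignment $\tau\mapsto\tau'$, $\sigma\mapsto\phi^\kappa$ gives an isomorphism
$\lambda\colon A\to S$ with the required properties.
\end{proof}

The next lemma is the standard approximation argument for symmetric groups (cf.\ \cite{Geyer78}).

\begin{lem}
\label{approximation}
Let $L\in\calE$, let $D_1,\ldots,D_n\leq G_K$ be decomposition groups of distinct places, and let
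$\rho_i\colon D_i\to S_m$ be homomorphisms to a symmetric group.
Then there is a homomorphism $\rho\colon G_K\to S_m$ such that $\rho(G_L)=S_m$, and such that
$\rho|_{D_i}$ is $S_m$-conjugate to $\rho_i$ for every $i$.
\end{lem}
\begin{proof}
We first enlarge the list.
For each $h\in S_m$ choose a new place which is unramified in $L$, and whose completion contains the
roots of unity of order $m!$.
In case (II), any large prime $q\equiv1\bmod{m!}$ will do.
By extracting a root of a uniformizer, we get a homomorphism from its decomposition group to
$\langle h\rangle$ which is surjective on the inertia group.
Add this homomorphism to the $\rho_i$.

Let $K_i$ be the completion of $K$ at the $i$th place, so that $D_i\isom G_{K_i}$.
The conjugacy class of $\rho_i$ corresponds to an \'etale $K_i$-algebra of degree $m$.
Write it as $K_i[T]/(f_i)$, with $f_i$ monic and separable.
By weak approximation, there is a monic polynomial $f\in K[T]$ of degree $m$ which is arbitrarily close
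to every $f_i$.
By Krasner's lemma \cite[Prop.\ 3.5.74]{Poonen17}, we may assume that
$K_i[T]/(f)\isom K_i[T]/(f_i)$ for every $i$.
Let $\rho$ be given by the action of $G_K$ on the roots of $f$.
Then $\rho|_{D_i}$ is conjugate to $\rho_i$.

The inertia groups of the new places lie in $G_L$.
Hence $\rho(G_L)$ meets every conjugacy class of $S_m$.
A finite group is not the union of the conjugates of a proper subgroup, so $\rho(G_L)=S_m$.
\end{proof}

Now let $G=G(u)$ be as in Definition \ref{def of G(u)}.

\begin{defin}
Let $L\in\calE$.
A homomorphism $\psi\colon G\to\Gal(L/K)$ is \textbf{admissible} if $\chi\circ\psi=\theta$, and there is a
finite subset $J$ of $I$ such that:
\begin{enumerate}
\item[(1)]
$\psi$ factors through $\pi_J$;
\item[(2)]
there are distinct places $v_i$, $i\in J$, and homomorphisms $\lambda_i\colon A_i\to G_K$, local at $v_i$,
such that $\res_L\circ\lambda_i=\psi|_{A_i}$.
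\end{enumerate}
\end{defin}

\begin{prop}
\label{induction step}
Let $\psi\colon G\to\Gal(L/K)$ be admissible, let $M/K$ be a finite Galois extension, and let $U$ be an open
normal subgroup of $G$.
Then $\psi$ lifts to an admissible homomorphism $\psi'\colon G\to\Gal(L'/K)$ such that $LM\subseteq L'$
and $\Ker(\psi')\leq U$.
\end{prop}
\begin{proof}
Choose a homomorphism $\alpha\colon G\to S_m$ with kernel $U$.
Let $J$, $v_i$, $\lambda_i$ be as in the definition.
For $i\notin J$ one has $\psi(\tau_i)=1$ and $\chi(\psi(\sigma_i))=\theta(\sigma_i)=\nu$.
Lemma \ref{Frobenius}, with $g=\psi(\sigma_i)$, shows that (1) and (2) still hold when $i$ is added to $J$.
We may therefore assume that $\alpha$ also factors through $\pi_J$.

For $i\in J$ let $r_i\colon D_i\to A_i$ be a left inverse of $\lambda_i$, defined on a decomposition
group of $v_i$.
Apply Lemma \ref{approximation} to the homomorphisms $\rho_i=\alpha\circ r_i$.
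We get $\rho\colon G_K\to S_m$ such that $\rho(G_L)=S_m$ and $\rho\circ\lambda_i$ is conjugate to
$\alpha|_{A_i}$.
After conjugating each $\lambda_i$ by a suitable element of $G_L$, we have
$\rho\circ\lambda_i=\alpha|_{A_i}$.
This does not change $\res_L\circ\lambda_i$.
Thus
\[
\beta=(\res_L,\rho)\colon G_K\to\Gal(L/K)\times S_m
\]
is surjective, and
\begin{equation}
\label{lifts}
\beta\circ\lambda_i=(\psi,\alpha)|_{A_i},\qquad i\in J.
\end{equation}

Let $P$ be the image of $(\psi,\alpha)$, and let $S$ be a $p$-Sylow subgroup of $\beta\inv(P)$.
As $P$ is a pro-$p$ group, $\beta(S)=P$.
Hence $\beta\inv(P)=\Ker(\beta)S$, and all $p$-Sylow subgroups of $\beta\inv(P)$ are conjugate
under $\Ker(\beta)$.
After conjugating each $\lambda_i$ by an element of $\Ker(\beta)$, we have $\lambda_i(A_i)\leq S$,
and (\ref{lifts}) still holds.

The restriction of $(\psi,\alpha)$ to the free pro-$p$ group $\Psi$ also lifts to $S$.
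Together with the $\lambda_i$, this lift defines a homomorphism $\Lambda\colon G_J\to S$ on the free
product, and
\[
\beta\circ\Lambda\circ\pi_J=(\psi,\alpha).
\]
Let $L'$ be the compositum of $L$, $M$, and the fixed field of $\Ker(\rho)$, and put
$\psi'=\res_{L'}\circ\Lambda\circ\pi_J$.
Then $\psi'$ lifts $\psi$.
It is admissible, with the same set $J$ and the homomorphisms $\lambda_i$.
Finally, $\alpha$ factors through $\psi'$, so $\Ker(\psi')\leq U$.
\end{proof}

\begin{thm}
\label{realization}
For every family $u$ there are an algebraic extension $F$ of $K$ and an isomorphism $G(u)\isom G_F$
under which $\theta$ corresponds to the cyclotomic character.
\end{thm}
\begin{proof}
The character $\chi$ identifies $\Gal(K(\mu_{p^\infty})/K)$ with a subgroup of $\dbZ_p^\times$
containing $\nu$.
So we may view $\theta$ as a homomorphism $\psi_0\colon G\to\Gal(K(\mu_{p^\infty})/K)$.
It is admissible, with $J=\emptyset$.

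The field $K$ is countable, so we can list its finite Galois extensions as $M_1,M_2,\ldots$\,.
List the open normal subgroups of $G$ as $U_1,U_2,\ldots$\,.
Proposition \ref{induction step} yields compatible homomorphisms $\psi_n\colon G\to\Gal(L_n/K)$
with $M_n\subseteq L_n$ and $\Ker(\psi_n)\leq U_n$.
Their inverse limit is an injective homomorphism $\psi\colon G\to G_K$ with $\chi\circ\psi=\theta$.
Take for $F$ the fixed field of its image.
\end{proof}

\section{Verbal quotients}
We first construct a Cantor set in a free pro-$p$ group whose image in every verbal quotient is finite.
Let $E$ be the free pro-$p$ group on $y_1,y_2$.
List the non-trivial words in a countably infinite alphabet as $w_1,w_2,\ldots$\,.
Let $\Delta$ be the Cantor space of all subsets of $\dbN=\{1,2,\ldots\}$, and for $S\in\Delta$ put
$S|n=S\cap\{1,\ldots,n\}$.

\begin{lem}
\label{Cantor set}
There is a continuous injection $\Delta\to E\setminus\{1\}$, $S\mapsto c_S$, such that
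$c_S\equiv c_{S|n}\bmod{w_n(E)}$ for all $S$ and $n$.
\end{lem}
\begin{proof}
Put $N_n=w_1(E)\cap\cdots\cap w_n(E)$.
The discrete free group $\Gamma$ on $y_1,y_2$ embeds in $E$, and it satisfies no non-trivial law.
Hence each $\Gamma\cap w_j(E)$ is a non-trivial normal subgroup of $\Gamma$.
In a non-abelian free group, any two non-trivial normal subgroups intersect non-trivially.
Therefore $N_n\neq1$ for every $n$.
On the other hand, the terms of the lower central series of $E$ occur among the $w_j(E)$, so
$\bigcap_nN_n=1$.

We can thus choose integers $1\leq m_0<m_1<\cdots$ and elements
$c_j\in N_{m_j}\setminus N_{m_{j+1}}$.
By compactness, every open subgroup of $E$ contains almost all of the $N_n$.
Hence the product
\[
c_S=c_0\prod_{j\in S}c_j,
\]
taken in increasing order of $j$, converges and depends continuously on $S$.
It is not in $N_{m_1}$, so $c_S\neq1$.
If $j$ is the least integer lying in exactly one of $S$ and $S'$, then $c_S$ and $c_{S'}$ differ
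modulo $N_{m_{j+1}}$.
Finally, for $j>n$ one has $c_j\in N_{m_j}\leq w_n(E)$, which gives the congruence.
\end{proof}

Let $\Phi$ be the free pro-$p$ group on the letters $y_1^{(b)},y_2^{(b)}$, $b\geq0$.
We write $c\mapsto c^{(b)}$ for the embedding $E\to\Phi$ given by $y_1\mapsto y_1^{(b)}$,
$y_2\mapsto y_2^{(b)}$.
Let $\Delta_0\subset\Delta$ be the countable set of all finite subsets of $\dbN$.
Fix a sequence $Y_1,Y_2,\ldots$ of non-empty finite subsets of $\Delta_0$ in which every such subset
occurs infinitely often.

Given a non-empty closed subset $Y$ of $\Delta$, choose a countable dense subset $Y_0$ of $Y$.
We define a family $u^Y$ in $\Phi$ by
\[
u^Y_{(b,S,j)}=c_S^{(b)}\qquad(b\geq0,\ S\in Y_b,\ j\in\dbN).
\]
The index $j$ only serves to repeat every value infinitely many times.

\begin{lem}
\label{same quotients}
Let $w\neq1$ be a word.
Up to isomorphism, the group $G(u^Y)/w(G(u^Y))$ does not depend on $Y$.
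If $w$ is a product of commutators, then the isomorphisms can be chosen to respect $\theta$.
\end{lem}
\begin{proof}
For any family $u$, the group $G(u)/w(G(u))$ is the quotient of $\calF/w(\calF)$ by the relations of
Definition \ref{def of G(u)}.
It is therefore unchanged when the $u_i$ are modified by elements of $w(\Phi)$.

Let $w=w_n$.
By Lemma \ref{Cantor set}, we may replace every member $c_S^{(0)}$ of $u^Y$ by $c_{S|n}^{(0)}$.
Put $Y_0^*=\{S|n\ :\ S\in Y_0\}$, which is a non-empty finite subset of $\Delta_0$, and put
$Y_b^*=Y_b$ for $b\geq1$.
The new family consists of the elements $c_S^{(b)}$ with $b\geq0$ and $S\in Y_b^*$, each repeated
$\aleph_0$ times.
Every non-empty finite subset of $\Delta_0$ still occurs $\aleph_0$ times in the sequence
$Y_0^*,Y_1^*,\ldots$\,.

Hence the new families attached to any two sets $Y$ differ only by a permutation of the
superscripts $b$ and a bijection of the index sets.
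These induce an isomorphism of the groups which the new families define.
It fixes $x$ and matches the remaining basis elements, so it respects $\theta$.
When $w$ is a product of commutators, $\theta$ factors through the verbal quotient.
\end{proof}

For a topological space $Z$, let $Z'$ be the subspace of its non-isolated points.

\begin{lem}
\label{different groups}
The groups $G(u^Y)$ fall into $2^{\aleph_0}$ isomorphism classes.
\end{lem}
\begin{proof}
Every value of $u^Y$ is repeated infinitely often, so $Z(u^Y)$ is the closure of the set of values.
The copies $E^{(b)}$ of $E$ in $\Phi$ intersect pairwise trivially, and every open subgroup of $\Phi$
contains almost all of them.
Hence $Z(u^Y)$ is the disjoint union of the two compact sets
\[
\{c_S^{(0)}\ |\ S\in Y\}
\qquad\text{and}\qquad
\{1\}\cup\{c_S^{(b)}\ |\ b\geq1,\ S\in Y_b\}.
\]
The first is homeomorphic to $Y$, and the second is a convergent sequence together with its limit.
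By Proposition \ref{limit space}, $\calL(G(u^Y))'$ is homeomorphic to the union of $Y'$ and one
additional isolated point.
A compact metrizable space has only countably many isolated points.
Therefore each isomorphism class of groups $G(u^Y)$ accounts for at most countably many
homeomorphism types of spaces $Y'$.

Every non-empty closed subset $T$ of $\Delta$ is homeomorphic to some $Y'$.
Indeed, choose a sequence $(t_n)$ in $T$ which meets every non-empty open subset of $T$ infinitely often.
The subspace
\[
(T\times\{0\})\cup\{(t_n,1/n)\ |\ n\in\dbN\}
\]
of $T\times[0,1]$ is compact, metrizable and totally disconnected, so it embeds in $\Delta$.
Its set of non-isolated points is $T\times\{0\}$.

The closed subsets of $\Delta$ have $2^{\aleph_0}$ homeomorphism types \cite{Reichbach62};
equivalently, there are $2^{\aleph_0}$ non-isomorphic countable Boolean algebras.
The assertion follows.
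\end{proof}

We can now prove the main result.

\begin{thm}
\label{main theorem}
Let $p$ be a prime number and let $K$ be $\bar\dbQ(s,t)$ or $\dbQ$.
There is a set of $2^{\aleph_0}$ algebraic extensions $F$ of $K$, each containing a root of unity of
order $2p$, with the following properties:
\begin{enumerate}
\item[(a)]
The absolute Galois groups $G_F$ are pro-$p$ groups, and no two of them are isomorphic.
\item[(b)]
For every word $w\neq1$, the groups $G_F/w(G_F)$ are all isomorphic.
\item[(c)]
When $w$ is a product of commutators, the isomorphisms in {\rm(b)} can be chosen to respect the
$p$-adic cyclotomic characters.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\nu$ as in \S\ref{section on realization}.
By Lemma \ref{different groups}, we can choose $2^{\aleph_0}$ sets $Y$ for which the groups $G(u^Y)$
are pairwise non-isomorphic.
Realize each of these groups as $G_F$, using Theorem \ref{realization}.
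The values of $\theta$ lie in $1+2p\dbZ_p$, so $F$ contains a root of unity of order $2p$.
Parts (b) and (c) follow from Lemma \ref{same quotients}.
\end{proof}

\begin{cor}
\label{cohomology}
For every prime number $p$ there are $2^{\aleph_0}$ countable fields $F$ containing $\bar\dbQ$
such that the groups $G_F(p)$ are pairwise non-isomorphic, but:
\begin{enumerate}
\item[(a)]
for every $m$, their maximal $m$-step nilpotent quotients are isomorphic, and so are their maximal
$m$-step solvable quotients;
\item[(b)]
for every power $q$ of $p$, the graded rings $H^*(G_F,\dbZ/q)$ are isomorphic;
\item[(c)]
when $p=2$, the Witt rings of the fields $F$ are isomorphic.
\end{enumerate}
\end{cor}
\begin{proof}
Take the fields of Theorem \ref{main theorem} for $K=\bar\dbQ(s,t)$.
Then $G_F(p)=G_F$, and (a) is a special case of part (b) of the theorem.

For $G=G_F$ put $G^{(2)}=G^q[G,G]$ and $G^{(3)}=(G^{(2)})^q[G^{(2)},G]$.
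Since $F$ contains a root of unity of order $q$, inflation maps the subring of
$H^*(G/G^{(3)},\dbZ/q)$ generated in degree $1$ isomorphically onto $H^*(G,\dbZ/q)$
\cite[Th.\ A]{CheboluEfratMinac12}.
The group $G/G^{(3)}$ is determined by the maximal $2$-step nilpotent quotient of $G$.
Thus (b) follows from (a).

Finally let $p=2$.
By (b) and Kummer theory, the square class groups of any two of the fields are isomorphic in a way
which preserves the splitting of quaternion algebras.
The class of $-1$ is trivial in both fields.
So (c) follows from the Harrison--Cordes criterion \cite[Ch.\ XII, \S1]{Lam05}.
\end{proof}

\begin{rem}
\label{sharpness}
The examples in Corollary \ref{cohomology} are minimal in two respects.

First, they have transcendence degree $2$ over an algebraically closed field.
In transcendence degree at most $1$ the group $G_F(p)$ is free, and so it is determined by
$H^1(G_F,\dbZ/p)$.

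Second, their Galois groups have countably infinite rank.
Suppose that $F$ contains all $p$-power roots of unity and that $G_F(p)$ is finitely generated.
By \cite[Th.\ 1.3]{Pstragowski26}, $G_F(p)$ is obtained from the trivial group by free products and by
direct products with $\dbZ_p$.
Thus it is the pro-$p$ completion of the right-angled Artin group of a finite graph.
The quadratic dual of $H^*(G_F,\dbZ/p)$ is the associated graph algebra, and this algebra determines the
graph \cite{KimMakarLimanovNeggersRoush80}.
Hence in this case the cohomology ring does determine $G_F(p)$.
\end{rem}

\begin{thebibliography}{KMNR80}

\bibitem[CEM12]{CheboluEfratMinac12}
S.\ K.\ Chebolu, I.\ Efrat and J.\ Min\'a\v c,
\emph{Quotients of absolute Galois groups which determine the entire Galois cohomology},
Math.\ Ann.\ \textbf{352} (2012), 205--221.

\bibitem[Efr97]{Efrat97}
I.\ Efrat, \emph{Pro-$p$ Galois groups of algebraic extensions of $\dbQ$},
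J.\ Number Theory \textbf{64} (1997), 84--99.

\bibitem[EK98]{EnglerKoenigsmann98}
A.\ J.\ Engler and J.\ Koenigsmann, \emph{Abelian subgroups of pro-$p$ Galois groups},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{350} (1998), 2473--2485.

\bibitem[FJ08]{FriedJarden08}
M.\ D.\ Fried and M.\ Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[Gey78]{Geyer78}
W.-D.\ Geyer, \emph{Galois groups of intersections of local fields},
Israel J.\ Math.\ \textbf{30} (1978), 382--396.

\bibitem[HR87]{HerfortRibes87}
W.\ Herfort and L.\ Ribes, \emph{Subgroups of free pro-$p$-products},
Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{101} (1987), 197--206.

\bibitem[JW89]{JacobWare89}
B.\ Jacob and R.\ Ware,
\emph{A recursive description of the maximal pro-$2$ Galois group via Witt rings},
Math.\ Z.\ \textbf{200} (1989), 379--396.

\bibitem[KMNR80]{KimMakarLimanovNeggersRoush80}
K.\ H.\ Kim, L.\ Makar-Limanov, J.\ Neggers and F.\ W.\ Roush, \emph{Graph algebras},
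J.\ Algebra \textbf{64} (1980), 46--51.

\bibitem[KP24]{KoymansPagano24}
P.\ Koymans and C.\ Pagano, \emph{Two-step nilpotent extensions are not anabelian},
Math.\ Z.\ \textbf{306} (2024).

\bibitem[Lab67]{Labute67}
J.\ P.\ Labute, \emph{Classification of Demushkin groups},
Canad.\ J.\ Math.\ \textbf{19} (1967), 106--132.

\bibitem[Lam05]{Lam05}
T.\ Y.\ Lam, \emph{Introduction to Quadratic Forms over Fields}, Amer.\ Math.\ Soc., 2005.

\bibitem[MS25]{MerkurjevScavia25}
A.\ Merkurjev and F.\ Scavia, \emph{Non-formality of Galois cohomology modulo all primes},
Compos.\ Math.\ \textbf{161} (2025).

\bibitem[Neu69]{Neukirch69}
J.\ Neukirch, \emph{Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper},
Invent.\ Math.\ \textbf{6} (1969), 296--314.

\bibitem[Poo17]{Poonen17}
B.\ Poonen, \emph{Rational Points on Varieties}, Amer.\ Math.\ Soc., 2017.

\bibitem[Pst26]{Pstragowski26}
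P.\ Pstr\k{a}gowski, \emph{The Elementary Type Conjecture is true}, arXiv:2612.34634 (2026).

\bibitem[Rei62]{Reichbach62}
M.\ Reichbach, \emph{The power of topological types of some classes of $0$-dimensional sets},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{13} (1962), 17--23.

\bibitem[RZ10]{RibesZalesskii10}
L.\ Ribes and P.\ Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem[ST22]{SaidiTamagawa22}
M.\ Sa\"\i di and A.\ Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields},
J.\ reine angew.\ Math.\ \textbf{789} (2022), 153--186.

\bibitem[War79]{Ware79}
R.\ Ware, \emph{Quadratic forms and profinite $2$-groups},
J.\ Algebra \textbf{58} (1979), 227--237.

\end{thebibliography}

\end{document}
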